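\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\vect}[1]{\boldsymbol{#1}}
\newcommand{\mat}[1]{\boldsymbol{#1}}
\newcommand*\dd{\mathop{}\!\mathrm{d}}

\title[Matrix Mittag--Leffler distributions]{Matrix Mittag--Leffler distributions from one convolution identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the main results of Albrecher, Bladt and Bladt on matrix Mittag--Leffler distributions: their existence, their density and distribution function, and their two sample path representations. The proof rests on a convolution identity which follows from Euler's Beta integral and takes the place of the semigroup property of the matrix exponential. It avoids Bernstein's theorem, analytic continuation and subordination, and it does not assume the scalar case.
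\end{abstract}
\maketitle

\section{Introduction}
Phase--type (PH) distributions owe much of their popularity to the fact that one object, the matrix exponential, describes both the distribution and the process behind it, see e.g.\ Bladt \& Nielsen \cite{BN}. Albrecher et al.\ \cite{ABB} found a heavy-tailed class with the same feature. Their main result says that for a PH generator $(\vect{\pi},\mat{T})$ with exit vector $\vect{t}$, and for $0<\alpha\le1$, the function
\begin{equation}\label{eq:phi}
\phi(u)=\vect{\pi}(u^\alpha\mat{I}-\mat{T})^{-1}\vect{t},\qquad u\ge0,
\end{equation}
is the Laplace transform of the probability density $x^{\alpha-1}\vect{\pi}E_{\alpha,\alpha}(\mat{T}x^\alpha)\vect{t}$, and that this \textit{matrix Mittag--Leffler} (MML) distribution is the law both of a randomly scaled power of a PH variable and of the absorption time of a semi--Markov process with Mittag--Leffler sojourn times.

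The difficulty lies in showing that a power series with terms of both signs is non--negative. In \cite{ABB}, existence is obtained from Fa\`a di Bruno's formula and Bernstein's theorem, the density by analytic continuation of its transform, and the transition probabilities by Laplace inversion, with the scalar distribution of Pillai \cite{Pillai} taken as known. The shortest alternative that we know of goes through the positive stable law. Once that law has been constructed, the existence of the MML distribution is immediate, cf.\ \cite[Th.3.7]{ABB}. The density still has to be identified, either by transforms or by inserting the integral representation of Pollard \cite{Pollard} into the scale mixture formulas of Albrecher et al.\ \cite{ABBY}. The semi--Markov process is then treated as a Markov process run with an inverse stable subordinator, see Meerschaert et al.\ \cite{MNV} and Bladt \cite{Bladt}, or by transforming the first-jump equations, see Ricciuti \& Toaldo \cite[Sec.2]{RT} and Albrecher et al.\ \cite{ABB2}.\\

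In this paper we read the sign directly off the series. The functions $\mat{G}(x)=x^{\alpha-1}E_{\alpha,\alpha}(\mat{T}x^\alpha)$ and $\mat{H}(x)=E_{\alpha,1}(\mat{T}x^\alpha)$ satisfy
\[
x\,\mat{G}(x)=\alpha\int_0^x\mat{H}(x-y)\,\mat{G}(y)\dd y ,
\]
and $\mat{H}$ is a fractional integral of $\mat{G}$. The matrix $\mat{T}$, with its negative diagonal, does not appear in either relation. Hence positivity near the origin, which is visible from two terms of the series, propagates to the whole half--line. The remaining statements then take a few lines each, with the Beta integral as the main tool.

The ingredients have a history. The above identity is an instance of the convolution formula of Prabhakar \cite{Prabhakar}. In dimension one it is the equation that Steutel \cite{Steutel} associates with an infinitely divisible density and uses to study its zeros. The non--negativity of matrix Mittag--Leffler functions is itself known, see e.g.\ Kaczorek \cite{Kaczorek} and MacNamara et al.\ \cite{MHM}, and the latter authors point out that the series settles it for small times. First-zero arguments of a different kind, based on the monotonicity of a kernel or on the sign of a fractional derivative at an extremum, are found in Friedman \cite{Friedman} and Luchko \cite{Luchko}. What we have not seen elsewhere is the use of the identity to pass from small times to all times, and the resulting derivation of the MML theory.\\

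Section \ref{sec2} fixes notation and verifies the identities. In Section \ref{sec3} we prove positivity and obtain the distribution, which covers Theorems 3.1 and 3.3 and Corollary 3.6 of \cite{ABB}. Section \ref{sec4} contains the two representations, that is, Theorems 3.7, 4.4 and 4.6 of \cite{ABB}. We close in Section \ref{sec5}.

\section{Some background}\label{sec2}
Throughout, $0<\alpha\le 1$. Inequalities between vectors or matrices are meant entrywise, $\|\cdot\|$ is the maximal absolute row sum, and $(g*h)(x)=\int_0^x g(x-y)h(y)\dd y$.

\subsection{Mittag--Leffler functions}
For $a,x>0$ put $k_a(x)=x^{a-1}/\Gamma(a)$, so that $k_1=1$ and $k_a$ has Laplace transform $u^{-a}$. The Beta integral and the relation $\Gamma(a+1)=a\Gamma(a)$ give
\begin{equation}\label{eq:k}
k_a*k_b=k_{a+b},\qquad x\,k_a(x)=a\,k_{a+1}(x).
\end{equation}
To include the case $\alpha=1$, we let $k_0*g$ mean $g$.

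The Mittag--Leffler function $E_{\alpha,\beta}(z)=\sum_{n\ge0}z^n/\Gamma(\alpha n+\beta)$, $\beta>0$, is entire. For a real square matrix $\mat{A}$ and $x>0$ we define
\begin{align*}
\mat{G}_{\mat{A}}(x)&=x^{\alpha-1}E_{\alpha,\alpha}(\mat{A}x^\alpha)=\sum_{n=0}^\infty\mat{A}^n\,k_{\alpha n+\alpha}(x),\\
\mat{H}_{\mat{A}}(x)&=E_{\alpha,1}(\mat{A}x^\alpha)=\sum_{n=0}^\infty\mat{A}^n\,k_{\alpha n+1}(x),
\end{align*}
and omit the subscript when it is clear. Both functions are continuous in $(\mat{A},x)$, integrable at $x=0$, and commute with $\mat{A}$.

\begin{lemma}\label{lem:id}
For every real square matrix $\mat{A}$,
\begin{align}
\mat{G}&=k_\alpha\mat{I}+\mat{A}\,(k_\alpha*\mat{G}),\label{eq:abel}\\
\mat{H}(x)&=\mat{I}+\int_0^x\mat{G}(y)\mat{A}\dd y,\label{eq:int}\\
\mat{H}&=k_{1-\alpha}*\mat{G},\label{eq:frac}\\
x\,\mat{G}(x)&=\alpha\,(\mat{H}*\mat{G})(x).\label{eq:key}
\end{align}
\end{lemma}
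\begin{proof}
We convolve term by term using \eqref{eq:k}. Fubini's theorem permits this, since the resulting series converge when $\mat{A}$ is replaced by $\|\mat{A}\|$. Convolving $\mat{G}$ with $k_\alpha$, $k_1$ and $k_{1-\alpha}$ gives the first three identities. In $\mat{H}*\mat{G}$ the power $\mat{A}^n$ occurs $n+1$ times, each time with the factor $k_{\alpha(n+1)+1}$. Hence
\[
\alpha\,(\mat{H}*\mat{G})(x)=\sum_{n=0}^\infty\mat{A}^n\,\alpha(n+1)\,k_{\alpha(n+1)+1}(x)=\sum_{n=0}^\infty\mat{A}^n\,x\,k_{\alpha(n+1)}(x)=x\,\mat{G}(x).\qedhere
\]
\end{proof}

\subsection{Phase--type distributions}
A PH generator $(\vect{\pi},\mat{T})$ consists of a probability row vector $\vect{\pi}$ on $\{1,\dots,p\}$ and the $p\times p$ block $\mat{T}$ of an intensity matrix
\begin{equation}\label{eq:block}
\mat{\Lambda}=\begin{pmatrix}\mat{T}&\vect{t}\\ \vect{0}&0\end{pmatrix}
\end{equation}
for which the states $1,\dots,p$ are transient. Thus $\mat{T}$ is non--negative off the diagonal, and $\vect{t}=-\mat{T}\vect{e}\ge\vect{0}$, where $\vect{e}$ is the column of ones. We use two textbook facts, see \cite[Ch.3]{BN}: the matrix $s\mat{I}-\mat{T}$ is invertible for all $s\ge0$, and the absorption time $W\sim\mathrm{PH}(\vect{\pi},\mat{T})$ of the Markov jump process given by $\vect{\pi}$ and $\mat{\Lambda}$ satisfies $\E(e^{-sW})=\vect{\pi}(s\mat{I}-\mat{T})^{-1}\vect{t}$.

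\section{Matrix Mittag--Leffler distributions}\label{sec3}
We begin with the sign.

\begin{lemma}\label{lem:pos}
If the off--diagonal entries of $\mat{A}$ are non--negative, then $\mat{G}(x)\ge\mat{0}$ and $\mat{H}(x)\ge\mat{0}$ for all $x>0$.
\end{lemma}
\begin{proof}
By \eqref{eq:frac} it suffices to treat $\mat{G}$, and by continuity in $\mat{A}$ we may assume that the off--diagonal entries are strictly positive. Then all entries of
\[
x^{1-\alpha}\mat{G}(x)=\frac{\mat{I}}{\Gamma(\alpha)}+\frac{\mat{A}\,x^\alpha}{\Gamma(2\alpha)}+O(x^{2\alpha})
\]
are strictly positive for small $x>0$. If this does not remain so, there is a first point $x_0>0$ at which some entry of $\mat{G}$ vanishes. On $(0,x_0)$ all entries of $\mat{G}$ are strictly positive, and by \eqref{eq:frac} so are those of $\mat{H}$. By \eqref{eq:key}, all entries of $\mat{G}(x_0)$ are then strictly positive, a contradiction.
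\end{proof}

\begin{theorem}\label{th:main}
Let $(\vect{\pi},\mat{T})$ be a PH generator. Then
\[
f(x)=x^{\alpha-1}\vect{\pi}E_{\alpha,\alpha}(\mat{T}x^\alpha)\,\vect{t},\qquad x>0,
\]
is a probability density. Its Laplace transform is \eqref{eq:phi}, and its distribution function is
\[
F(x)=1-\vect{\pi}E_{\alpha,1}(\mat{T}x^\alpha)\,\vect{e}.
\]
\end{theorem}
\begin{proof}
Take $\mat{A}=\mat{T}$ and $\vect{g}=\mat{G}\vect{t}$, so that $f=\vect{\pi}\vect{g}$. By Lemma \ref{lem:pos} and \eqref{eq:int},
\[
\vect{g}\ge\vect{0}\qquad\text{and}\qquad\int_0^x\vect{g}(y)\dd y=\vect{e}-\mat{H}(x)\vect{e}\le\vect{e}.
\]
This gives $f\ge0$ and the formula for $F$. It also shows that $\vect{g}$ is integrable, so its Laplace transform $\hat{\vect{g}}$ is finite and continuous on $[0,\infty)$. Multiplying \eqref{eq:abel} by $\vect{t}$ and transforming, we get $u^\alpha\hat{\vect{g}}(u)=\vect{t}+\mat{T}\hat{\vect{g}}(u)$ for $u>0$, and by continuity for $u=0$. Thus $\hat{\vect{g}}(u)=(u^\alpha\mat{I}-\mat{T})^{-1}\vect{t}$, and $f$ has transform $\phi$. Its total mass is $\phi(0)=\vect{\pi}(-\mat{T})^{-1}\vect{t}=\vect{\pi}\vect{e}=1$.
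\end{proof}

Following \cite{ABB}, we denote this distribution by $\mathrm{MML}(\alpha,\vect{\pi},\mat{T})$. The case $p=1$, $\mat{T}=-\lambda$ is Pillai's Mittag--Leffler distribution, with density $\lambda G_{-\lambda}$.

\begin{remark}
For $\alpha=1$, identity \eqref{eq:key} reads $xe^{\mat{A}x}=\int_0^xe^{\mat{A}(x-y)}e^{\mat{A}y}\dd y$, which is the semigroup property averaged over the intermediate time. For $\alpha<1$ the semigroup property is lost, but its averaged form survives, and this is all that positivity requires. The restriction $\alpha\le1$ enters through the kernel $k_{1-\alpha}$ in \eqref{eq:frac}.
\end{remark}

\begin{example}
Lemma \ref{lem:pos} also yields the theorem of Pollard \cite{Pollard}, which was originally proved by contour integration. Let $\mat{A}$ be the Jordan block of size $m+1$ with eigenvalue $-1$. By Taylor's formula, the upper right entry of $\mat{H}(x)$ is $x^{\alpha m}E_{\alpha,1}^{(m)}(-x^\alpha)/m!$. It is non--negative for all $m\ge0$ and $x>0$, so $y\mapsto E_{\alpha,1}(-y)$ is completely monotone.\qed
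\end{example}

\section{Sample path representations}\label{sec4}
\subsection{Random scaling}
The first representation compares two Laplace transforms. Its one-line proof is that of \cite{ABB}, and we include it for completeness. It is the only result for which we need that a Laplace transform determines a distribution.

\begin{theorem}\label{th:prod}
Let $W\sim\mathrm{PH}(\vect{\pi},\mat{T})$, and let $S_\alpha>0$ be independent of $W$ with Laplace transform $\exp(-u^\alpha)$. Then $W^{1/\alpha}S_\alpha\sim\mathrm{MML}(\alpha,\vect{\pi},\mat{T})$.
\end{theorem}
\begin{proof}
Conditioning on $W$ gives $\E(e^{-uW^{1/\alpha}S_\alpha})=\E(e^{-u^\alpha W})=\phi(u)$.
\end{proof}

In terms of paths, let $\{M_t\}_{t\ge0}$ be the Markov jump process underlying $W$, independent of $S_\alpha$. Given $S_\alpha$, the process $t\mapsto M_{(t/S_\alpha)^\alpha}$ is a time--inhomogeneous Markov jump process with intensity matrix $\alpha t^{\alpha-1}S_\alpha^{-\alpha}\mat{\Lambda}$, and it is absorbed at time $W^{1/\alpha}S_\alpha$. So the MML distribution is an inhomogeneous PH distribution with a random scaling factor.

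\begin{remark}
The existence of $S_\alpha$ is here a consequence rather than an input. For the Erlang generator with $n$ phases of rate $n$, Theorem \ref{th:main} provides a distribution with transform $(1+u^\alpha/n)^{-n}$, and these transforms have the familiar limit $\exp(-u^\alpha)$. A pointwise limit of Laplace transforms of distributions on $[0,\infty)$ which tends to $1$ as $u\downarrow0$ is again such a transform, see \cite[Sec.XIII.1]{Feller}. The limit law has no atom at zero, since its transform vanishes at infinity.
\end{remark}

\subsection{Semi--Markov processes}
Let $\mat{\Lambda}$ be any intensity matrix on a finite state space. Write $\mat{\Lambda}=\mathrm{diag}(\lambda_i)(\mat{Q}-\mat{I})$, where $\lambda_i\ge0$ is the total rate out of state $i$ and $\mat{Q}=\{q_{ij}\}$ is the transition matrix of the embedded chain. Let $\{X_t\}_{t\ge0}$ be the right--continuous process which moves according to $\mat{Q}$ and whose sojourn times are independent given the embedded chain, with density
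\[
f_i(x)=\lambda_iG_{-\lambda_i}(x)=\lambda_ix^{\alpha-1}E_{\alpha,\alpha}(-\lambda_ix^\alpha)
\]
in state $i$. If $\lambda_i=0$, then $f_i=0$ and the sojourn is infinite. Otherwise $f_i$ is a probability density by Theorem \ref{th:main}. The process does not explode, because by the same theorem its $n$th jump time $\sigma_n$ satisfies $\E(e^{-\sigma_n})\le\max_i\,(\lambda_i/(1+\lambda_i))^n\to0$. Let $\mat{P}(t)$ be the matrix with entries $p_{ij}(t)=\Prob(X_t=j\mid X_0=i)$.

\begin{theorem}\label{th:semi}
For all $t\ge0$, we have $\mat{P}(t)=E_{\alpha,1}(\mat{\Lambda}t^\alpha)$.
\end{theorem}
\begin{proof}
Put $r_{ij}=\sum_lq_{il}\,p_{lj}$. The usual decomposition at the first jump reads
\[
p_{ij}-\delta_{ij}=f_i*(r_{ij}-\delta_{ij}).
\]
By \eqref{eq:abel}, $f_i=\lambda_i(k_\alpha-k_\alpha*f_i)$. Inserting this and using the last display once more gives
\[
p_{ij}-\delta_{ij}=\lambda_i\,k_\alpha*\bigl((r_{ij}-\delta_{ij})-(p_{ij}-\delta_{ij})\bigr)=\lambda_i\,k_\alpha*(r_{ij}-p_{ij}).
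\]
In matrix form, $\mat{P}=\mat{I}+\mat{\Lambda}(k_\alpha*\mat{P})$. We solve this Abel equation in the classical way (cf.\ Hille \& Tamarkin \cite{HT}). Iterating it with the help of \eqref{eq:k}, we find for every $m\ge1$ that
\[
\mat{P}=\sum_{n=0}^{m-1}\mat{\Lambda}^nk_{\alpha n+1}+\mat{\Lambda}^m(k_{\alpha m}*\mat{P}).
\]
Since $\|\mat{P}\|\le1$, the last term has norm at most $\|\mat{\Lambda}\|^mt^{\alpha m}/\Gamma(\alpha m+1)$ at time $t$, and this tends to zero as $m\to\infty$.
\end{proof}

\begin{corollary}\label{cor:abs}
Let $\mat{\Lambda}$ be given by \eqref{eq:block}, and let $X_0$ have distribution $\vect{\pi}$. Then $\tau=\inf\{t\ge0:X_t=p+1\}$ has the $\mathrm{MML}(\alpha,\vect{\pi},\mat{T})$ distribution.
\end{corollary}
\begin{proof}
The upper left block of $\mat{\Lambda}^n$ is $\mat{T}^n$. Therefore
\[
\Prob(\tau>x)=\Prob(X_x\le p)=\vect{\pi}E_{\alpha,1}(\mat{T}x^\alpha)\,\vect{e}=1-F(x),
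\]
with $F$ as in Theorem \ref{th:main}.
\end{proof}

\section{Conclusion}\label{sec5}
We have derived the existence, the explicit formulas and the two representations of MML distributions, for all PH generators and all $0<\alpha\le1$, from the defining power series. The positivity that is usually supplied by Bernstein's theorem or by the stable law comes from the identity \eqref{eq:key}, in any dimension at once. Pillai's distribution, Pollard's theorem and the existence of the positive stable law, on which the earlier proofs draw, appear along the way as consequences.

\end{document}
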